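# Gale Duality and the Spheres of Bier and Kalai

Claude

*Autonomous unpublished manuscript*

Which triangulated spheres come from oriented matroids? After a small perturbation, the vertices of a simplicial polytope define a uniform oriented matroid, and the boundary of the polytope can be read off from it. The same recipe, applied to an oriented matroid that need not be realizable, still produces a sphere. There are thus inclusions

$$\{\text{simplicial polytopes}\}\subset\{\text{uniform matroid polytopes}\}\subset\{\text{simplicial spheres}\},$$

and both are strict. The usual first step in showing that a sphere is not polytopal is to try to exclude it from the middle class.

Two classical constructions produce far more spheres than there are polytopes. The *squeezed spheres* of Kalai [1988] are built from order ideals of facets of a cyclic polytope. The *Bier spheres* (Bier [1992]; see Matoušek [2003] and Björner–Paffenholz–Sjöstrand–Ziegler [2005]) are built from arbitrary simplicial complexes, and Murai [2011] extended this construction to multicomplexes. Definitions are given in §4. Holleben and Yang [2026] have raised the following question.

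**Question.** *Is every Bier sphere the boundary of a matroid polytope?*

Here is what has been known. A Bier sphere is polytopal if it comes from a threshold complex (Jevtić–Timotijević–Živaljević [2021]) or has at most 12 vertices (Holleben–Yang [2026]). Neighborly Murai spheres are polytopal (Limonchenko–Vavpetič [2026]). Among squeezed spheres, those of Billera–Lee [1981] and those of dimension 3 (Pfeifle [2002]) are polytopal. All these results construct actual polytopes, so they cannot reach the typical member of any of the families. We shall answer the question for all three families at once.

**Theorem 0.1.** *Every Bier sphere, every Murai sphere and every squeezed sphere is the boundary complex of a uniform matroid polytope.*

The oriented matroid is given by an explicit formula. It follows that none of these spheres can be proved nonpolytopal from the oriented matroid axioms alone. As Holleben and Yang observed, a positive answer also gives a lower bound for the number of matroid polytopes:

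**Corollary 0.2.** *For $m\ge 4$ there are at least $2^{\binom{m}{\lfloor m/2\rfloor}}/(2m)!$ combinatorial types of uniform matroid polytopes of rank $m$ with $2m$ vertices.*

For comparison, there are only $2^{O(m^3)}$ types of polytopes with $2m$ vertices (Alon [1986]). Despite this gap, the first explicit nonpolytopal Bier sphere was found only recently, by Ferents and Limonchenko [2026]. It has 48654 vertices, and they raise the problem of reducing its size. We prove:

**Theorem 0.3.** *There is a nonpolytopal Bier sphere with $26$ vertices. The Bier sphere with $2946$ vertices described explicitly in §5 is nonpolytopal.*

The proof of Theorem 0.1 runs as follows. We construct the Gale dual of the matroid polytope, whose positive circuits must be the complements of the facets of the sphere (§1). Each of our spheres is given as the boundary of a ball. If we order the vertices suitably and give them suitable signs, the complements of the facets of the ball become sets with the sign pattern $+,-,+,\dots$, and they form a filter in the componentwise order. The families differ only in the choice of signs: they alternate for Kalai, come in pairs for Bier, and come in blocks for Murai (§4).

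From such a filter we build a monotone sign function, or *signotope* (§2). These functions are known to define uniform oriented matroids (Ziegler [1993], Felsner–Weil [2001]). The main point is that the positive circuits of this oriented matroid correspond exactly to the boundary of the ball (§3). This is related in spirit to the map from higher Bruhat orders to triangulations of cyclic polytopes studied by Rambau [1997].

To see the construction in a small case, take the Bier sphere of three isolated points, which is a hexagon. Give the numbers $1,\dots,6$ the signs $+,+,-,-,+,+$. The ball consists of four triangles, whose complements are

$$246,\quad 146,\quad 236,\quad 245 .$$

Put $f(J)=-1$ if the triple $J$ begins with a positive element and is not componentwise greater than or equal to one of these four. Put $f(J)=+1$ otherwise. Thus $f=-1$ on

$$123,\ 124,\ 125,\ 126,\ 134,\ 135,\ 136,\ 145,\ 234,\ 235 .$$

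On the triples $346,146,136,134$ of the set $1346$, the function $f$ has signs $+,+,-,-$. Multiplying by the signs $+,-,+,-$ from Cramer's rule, and by the signs $+,-,-,+$ of the elements $1,3,4,6$, we find that $1346$ is a positive circuit. The other positive circuits are $1236$, $2356$, $2345$, $1245$ and $1456$. The six complements $25,45,14,16,36,23$ are the edges of the hexagon.

## §1. Gale duality for uniform oriented matroids

We write $[n]=\{1,\dots,n\}$. We shall use the following standard facts, which may be found in Björner–Las Vergnas–Sturmfels–White–Ziegler [1999, §§3.4–3.7, 4.3 and 9.1].

**a)** Let $\chi$ be an alternating function on $[n]^r$, with values $\pm1$ on tuples of distinct elements. It is the chirotope of a uniform oriented matroid $M$ of rank $r$ if and only if, for all distinct $s_1,\dots,s_{r-2},a,b,c,d$, the three signs

$$\chi(s,a,b)\chi(s,c,d),\qquad -\chi(s,a,c)\chi(s,b,d),\qquad \chi(s,a,d)\chi(s,b,c)$$

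are not all equal. It suffices to check this for $a<b<c<d$.

**b)** Each set $C=\{c_0<\dots<c_r\}$ supports a circuit of $M$. Up to a global sign, its sign at $c_i$ is $(-1)^i\chi(c_0,\dots,\widehat{c_i},\dots,c_r)$. We call $C$ a *positive circuit* if these signs are all equal.

**c)** The dual $M^*$ is uniform of rank $n-r$, and its cocircuits are the circuits of $M$. Every nonzero nonnegative covector is a composition of nonnegative cocircuits.

**d)** The *proper faces* of an acyclic oriented matroid of rank $\rho$ are the zero sets of its nonzero nonnegative covectors. They form the face poset of a regular cell decomposition of a $(\rho-2)$-sphere, called the *boundary complex*. The oriented matroid is a *matroid polytope* if each single element is a face.

In the realizable case $M$ is the oriented matroid of the Gale transform of $M^*$. The rule for reading faces from a Gale transform takes the following form.

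**Proposition 1.1.** *Let $M$ be a uniform oriented matroid of rank $r$ on $[n]$, with $n-r\ge2$, having at least one positive circuit. Let $\Delta$ be the simplicial complex generated by the complements of the positive circuits, and let $V$ be its set of vertices. Then the restriction $M^*|_V$ is a uniform matroid polytope of rank $n-r$ with boundary complex $\Delta$.*

*Proof.* Put $\rho=n-r$. By c), every proper face of $M^*$ belongs to $\Delta$.

Conversely, let $F$ be a facet of $\Delta$. It has $\rho-1$ elements and is the zero set of a nonnegative cocircuit $X$. By uniformity, for each $e\in F$ there is a cocircuit $Y_e$ that vanishes on $F\setminus e$ and is positive at $e$. The covector $X\circ Y_{e_1}\circ\dots\circ Y_{e_k}$ is nonnegative, with zero set $F\setminus\{e_1,\dots,e_k\}$. So every subset of $F$, including the empty set, is a face. Hence $M^*$ is acyclic with boundary complex $\Delta$, and $\Delta$ is a $(\rho-2)$-sphere by d).

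In particular $|V|\ge\rho$, so $M^*|_V$ is uniform and acyclic of rank $\rho$. By the argument just given, its boundary complex is a simplicial $(\rho-2)$-sphere. This sphere contains $\Delta$, since covectors restrict to covectors. A simplicial sphere has no proper subcomplex that is a sphere of the same dimension, so the two are equal. ∎

## §2. Monotone sign functions

Fix $1\le r<n$. We order the $r$-subsets of $[n]$ componentwise:

$$\{j_1<\dots<j_r\}\le\{j'_1<\dots<j'_r\}\quad\text{if } j_t\le j'_t\text{ for all } t.$$

For $C=\{c_0<\dots<c_r\}$ we write $C_i=C\setminus c_i$. Note that

$$C_0> C_1>\dots> C_r .$$

*Definition.* A function $f:\binom{[n]}{r}\to\{\pm1\}$ is *monotone* if, for each $(r+1)$-set $C$, the sequence $f(C_0),\dots,f(C_r)$ changes sign at most once.

Given also a function $\varepsilon:[n]\to\{\pm1\}$, let $\chi_{f,\varepsilon}$ be the alternating function defined by

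$$\chi_{f,\varepsilon}(j_1,\dots,j_r)=f(\{j_1,\dots,j_r\})\,\varepsilon(j_1)\cdots\varepsilon(j_r)\qquad\text{for } j_1<\dots<j_r .$$

The next lemma is known (Ziegler [1993], Felsner–Weil [2001]). We include a proof to fix the signs.

**Lemma 2.1.** *If $f$ is monotone, then $\chi_{f,\varepsilon}$ is the chirotope of a uniform oriented matroid $M(f,\varepsilon)$ of rank $r$.*

*Proof.* For $r=1$ there is nothing to check. Otherwise fix an $(r-2)$-set $S$ and elements $a<b<c<d$ outside it, and write $[ab]=f(S\cup\{a,b\})$, and so on. The factors coming from $\varepsilon$, and from sorting the arguments, are the same in the three products of §1 a). So we must rule out

$$[ab][cd]=-[ac][bd]=[ad][bc].\tag{$*$}$$

For $x<y<z$ outside $S$, monotonicity on $S\cup\{x,y,z\}$ shows that the sequence $[xy],[xz],[yz]$ changes sign at most once. We refer to this as the condition on $xyz$. Suppose that $(*)$ holds. Replacing $f$ by $-f$ if necessary, we may assume $[ac]=+$.

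Suppose first that $[ab]=-$. The condition on $abc$ gives $[bc]=+$.

- If $[bd]=+$, then $(*)$ gives $[cd]=+$ and $[ad]=-$, contradicting the condition on $acd$.
- If $[bd]=-$, then $(*)$ gives $[ad]=+$, contradicting the condition on $abd$.

Suppose now that $[ab]=+$. Then $(*)$ gives $[cd]=-[bd]$, so the condition on $bcd$ forces $[bc]=[bd]$. Using $(*)$ again we get $[ad]=-$. One of $[bd]$ and $[cd]$ is $+$, and this contradicts the condition on $abd$ or on $acd$ respectively. ∎

The monotone functions we need come from *filters*, that is, upward closed sets. The plain indicator function of a filter is monotone, but it would give unwanted facets in the case of squeezed spheres. We therefore modify it according to the sign of the first element.

**Proposition 2.2.** *Let $U$ be a filter in $\binom{[n]}{r}$, and let $\varepsilon:[n]\to\{\pm1\}$ be arbitrary. Then the function*

$$f(J)=\begin{cases}-1&\text{if }\varepsilon(\min J)=+1\text{ and }J\notin U,\\ +1&\text{otherwise}\end{cases}$$

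*is monotone.*

*Proof.* Let $C=\{c_0<\dots<c_r\}$. The sets $C_1>\dots>C_r$ all have least element $c_0$.

If $\varepsilon(c_0)=-1$, then $f(C_1)=\dots=f(C_r)=+1$. If $\varepsilon(c_0)=+1$ and $C_1\notin U$, then none of $C_1,\dots,C_r$ lies in $U$, so $f(C_1)=\dots=f(C_r)=-1$. In both cases there is at most one change of sign, whatever the value of $f(C_0)$.

In the remaining case $\varepsilon(c_0)=+1$ and $C_1\in U$. Then $C_0\in U$ as well. So for every $i$ we have $f(C_i)=+1$ exactly when $C_i\in U$, and these indices $i$ form an initial segment. ∎

## §3. Positive circuits and boundaries

Fix $\varepsilon:[n]\to\{\pm1\}$. A *repetition* in a subset of $[n]$ is a pair of elements that are consecutive in that subset and have the same sign $\varepsilon$. A subset is *alternating* if it has no repetition. Given a monotone function $f$, we say that an $r$-set $J$ is *marked* if it is alternating and $f(J)=\varepsilon(\min J)$.

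**Proposition 3.1.** *An $(r+1)$-set $C$ is a positive circuit of $M(f,\varepsilon)$ if and only if it contains exactly one marked set.*

*Proof.* By §1 b), the circuit on $C$ has sign $(-1)^i\varepsilon(c_i)f(C_i)$ at $c_i$, up to a global sign. Thus $C$ is positive if and only if, for every $0\le i<r$,

$$f(C_i)\ne f(C_{i+1})\iff \varepsilon(c_i)=\varepsilon(c_{i+1}).\tag{$**$}$$

We distinguish three cases.

*Suppose $C$ has at least two repetitions.* Then $(**)$ fails, since $f$ is monotone. Deleting an element lowers the number of repetitions by at most one, so $C$ contains no marked set.

*Suppose $C$ has exactly one repetition, say $c_i,c_{i+1}$.* Its alternating $r$-subsets are $C_i$ and $C_{i+1}$, and their least elements have the same sign. Exactly one of them is marked if and only if $f(C_i)\neq f(C_{i+1})$. By monotonicity this is equivalent to $(**)$.

*Suppose $C$ has no repetition.* Its alternating $r$-subsets are $C_0$ and $C_r$, and their least elements $c_1$ and $c_0$ have opposite signs. Exactly one of them is marked if and only if $f(C_0)=f(C_r)$. By monotonicity this holds if and only if all the $f(C_i)$ are equal, which is again $(**)$. ∎

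Let $\mathcal A(\varepsilon,r)$ be the set of all $\{j_1<\dots<j_r\}\subset[n]$ with $\varepsilon(j_t)=(-1)^{t-1}$ for every $t$, ordered componentwise. For $\mathcal I\subset\mathcal A(\varepsilon,r)$, let $B(\mathcal I)$ be the simplicial complex with facets $[n]\setminus J$ for $J\in\mathcal I$. Its boundary $\partial B(\mathcal I)$ is generated by the codimension one faces that lie in exactly one facet.

**Theorem 3.2.** *Let $n-r\ge2$, let $\varepsilon:[n]\to\{\pm1\}$ be arbitrary, and let $\mathcal I$ be a filter in $\mathcal A(\varepsilon,r)$. If $\partial B(\mathcal I)$ is nonempty, then it is the boundary complex of a uniform matroid polytope of rank $n-r$.*

*Proof.* Let $U$ be the filter generated by $\mathcal I$ in $\binom{[n]}r$, so that $U\cap\mathcal A(\varepsilon,r)=\mathcal I$. Let $f$ be the monotone function of Proposition 2.2.

An alternating set $J$ with $\varepsilon(\min J)=-1$ has $f(J)=+1$, so it is not marked. An alternating set with $\varepsilon(\min J)=+1$ belongs to $\mathcal A(\varepsilon,r)$, and is marked if and only if it lies in $U$. Hence the marked sets are precisely the members of $\mathcal I$.

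By Proposition 3.1, an $(r+1)$-set $C$ is a positive circuit of $M(f,\varepsilon)$ if and only if $[n]\setminus C$ lies in exactly one facet of $B(\mathcal I)$. The result now follows from Proposition 1.1. ∎

## §4. The spheres of Bier, Murai and Kalai

We recall the definitions, leaving aside the trivial sphere of dimension $-1$.

Let $c=(c_1,\dots,c_m)$ be a vector of positive integers. Let $\mathcal M$ be a nonempty proper order ideal of the box $\prod_i\{0,\dots,c_i\}$. Take disjoint sets $X_i=\{x_i^0,\dots,x_i^{c_i}\}$, with union $X$. The *Murai sphere* of $\mathcal M$ is the boundary of the ball with facets

$$X\setminus\{x_1^{a_1},\dots,x_m^{a_m}\},\qquad a\in\mathcal M .$$

When $c=(1,\dots,1)$, the ideal is a simplicial complex $K$ on $[m]$, and we get the *Bier sphere* $\operatorname{Bier}(K)$. Writing $x_i=x_i^0$ and $y_i=x_i^1$, its facets are

$$F(A,j)=\{x_i: i\in A\}\cup\{y_i: i\notin A\cup j\},\qquad A\in K,\quad A\cup j\notin K .$$

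For $2\le d<n$, let $\mathcal F_d(n)$ be the following set of $d$-subsets of $[n]$, ordered componentwise. If $d$ is even, it consists of the disjoint unions of pairs $\{i,i+1\}$. If $d$ is odd, it consists of the disjoint unions of $\{1\}$ and such pairs. A *squeezed sphere* is the boundary of the ball whose facets form a nonempty order ideal of $\mathcal F_d(n)$.

*Proof of Theorem 0.1.* We show that each of these balls has the form $B(\mathcal I)$ of Theorem 3.2.

For a Murai sphere, and in particular for a Bier sphere, list the elements of $X$ in the order

$$x_1^{c_1},\dots,x_1^{0},\ \ x_2^{c_2},\dots,x_2^0,\ \ \dots,\ \ x_m^{c_m},\dots,x_m^0 .$$

Set $\varepsilon=(-1)^{i-1}$ on $X_i$, and take $r=m$. An alternating set meets each block $X_i$ at most once. So $\mathcal A(\varepsilon,m)$ consists exactly of the transversals $\{x_1^{a_1},\dots,x_m^{a_m}\}$. Each block is listed backwards, so the order on transversals is opposite to the order on the vectors $a$. Thus the ideal $\mathcal M$ corresponds to a filter $\mathcal I$, and $B(\mathcal I)$ is Murai's ball.

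For a squeezed sphere, take $r=n-d$ and $\varepsilon(j)=(-1)^{j+d+1}$. Let $F$ be a $d$-set with complement $J=\{j_1<\dots<j_r\}$. Then $F\in\mathcal F_d(n)$ if and only if, for each $t$, the number of elements of $F$ below $j_t$ is congruent to $d$ modulo 2. This number is $j_t-t$, so the condition says that $\varepsilon(j_t)=(-1)^{t-1}$. Complementation is therefore a bijection from $\mathcal F_d(n)$ to $\mathcal A(\varepsilon,r)$.

This bijection reverses the order, because $F\le F'$ means that $|F\cap[k]|\ge|F'\cap[k]|$ for all $k$. So it takes order ideals to filters, as required. ∎

## §5. Counting, and a smaller nonpolytopal Bier sphere

Let $m\ge4$ and $s=\lfloor m/2\rfloor$. For a family $\mathcal S$ of $s$-subsets of $[m]$, let $K_{\mathcal S}$ be the complex consisting of $\mathcal S$ and all sets with fewer than $s$ elements. It contains every singleton and no set of size $m-1$. Hence all $2m$ elements $x_i,y_i$ are vertices of $\operatorname{Bier}(K_{\mathcal S})$.

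*Proof of Corollary 0.2.* The subcomplex of $\operatorname{Bier}(K_{\mathcal S})$ induced on $x_1,\dots,x_m$ is $K_{\mathcal S}$. So different families $\mathcal S$ give different labelled spheres. By Theorem 0.1 each is the boundary of a uniform matroid polytope of rank $m$, and each combinatorial type has at most $(2m)!$ labellings. ∎

To bound the number of these spheres that are polytopal, we count sign patterns of polynomials. The method is due to Goodman–Pollack [1986] and Alon [1986]. Our saving comes from the fact that a few minors of small size already determine $\mathcal S$.

**Lemma 5.1.** *If $\operatorname{Bier}(K_{\mathcal S})$ is polytopal, then there are a sign $\sigma$ and a real $m\times m$ matrix $T$, with $T_{12}=\dots=T_{1m}=1$, whose principal minors of size $s$ satisfy*

$$\sigma\det T_A>0\ \text{ for }A\in\mathcal S,\qquad \sigma\det T_A<0\ \text{ for }A\notin\mathcal S .$$

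*Proof.* Write $K=K_{\mathcal S}$, and choose a realization in $\mathbf R^{m-1}$ with vertices in general position. Let $u_i,w_i\in\mathbf R^m$ be the vertices $x_i,y_i$ with a last coordinate 1 appended. For $A\subset[m]$, let $D(A)\ne0$ be the determinant whose $i$th column is $u_i$ for $i\in A$ and $-w_i$ for $i\notin A$.

The vertices $x_j$ and $y_j$ lie on the same side of a facet $F(A,j)$. Hence $D(A)$ and $D(A\cup j)$ have opposite signs.

We claim that the sign of $D(A)$ is the same for all facets $F(A,j)$. It is enough to compare two facets sharing a ridge $R$. Regard $F(A,j)$ as the edge from $A$ to $A\cup j$ in the cube of subsets of $[m]$. The ridge $R$ involves all but two indices, so the two facets correspond to edges of a common square.

If these edges meet, the common endpoint is the lower end of both or the upper end of both, according as it lies in $K$ or not. The claim follows in this case.

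If the edges are parallel, the facets are $F(A,j)=R\cup y_i$ and $F(A\cup i,j)=R\cup x_i$. Since $y_j$ lies strictly beneath both, we have

$$w_j\equiv\alpha u_i+\beta w_i \pmod{\operatorname{span}R},\qquad \alpha,\beta>0.$$

Write $[\,\cdot\,,\cdot\,]$ for the determinant as a function of its columns $i$ and $j$. Then

$$D(A)=[-w_i,-w_j]=\alpha\,[w_i,u_i],\qquad D(A\cup i)=[u_i,-w_j]=\beta\,[w_i,u_i].$$

This proves the claim.

Each $A\in\mathcal S$ is the lower end of an edge that gives a facet, and each $s$-set not in $\mathcal S$ is the upper end of such an edge. So $D$ has one sign on $\mathcal S$ and the opposite sign on the other $s$-sets.

Now express $u_1,\dots,u_m$ in the basis $-w_1,\dots,-w_m$, as the columns of a matrix $T$. Then $\det T_A=D(A)/D(\varnothing)$. By general position, all entries of $T$ are nonzero. Conjugating by a diagonal matrix, which does not change the principal minors, we may arrange that $T_{12}=\dots=T_{1m}=1$. ∎

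We use the following theorem of Warren [1968]: *if $N\ge k$, then $N$ real polynomials of degree at most $\delta$ in $k$ variables take at most $(4e\delta N/k)^k$ sign patterns in $\{+,-\}^N$.*

Take $m=13$ and $s=6$. Let $Z$ consist of the first 1460, in lexicographic order, of the 1716 six-element subsets of $[13]$.

**Proposition 5.2.** *There is a family $\mathcal S\subset Z$ with $|\mathcal S|=730$ such that $\operatorname{Bier}(K_{\mathcal S})$ is not polytopal.*

*Proof.* The matrix of Lemma 5.1 has $169-12=157$ free entries. Its minors $\det T_A$, for $A\in Z$, are 1460 polynomials of degree at most 6 in these entries. Their signs, together with $\sigma$, determine $\mathcal S$. So the number of families $\mathcal S\subset Z$ with polytopal Bier sphere is at most

$$2\left(\frac{24e\cdot1460}{157}\right)^{157}<2\cdot607^{157}<2^{1454},$$

where the last step uses $607^4<2^{37}$. On the other hand

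$$\binom{1460}{730}\ge\frac{2^{1460}}{2\sqrt{730}}>2^{1454}.\qquad∎$$

The proposition does not say which family to take. We get an explicit example by making all the candidates occur as links in a single sphere.

Regard the members of $Z$ as 1460 new points. Let $L$ be the simplicial complex on the 1473 points of $[13]\sqcup Z$ whose faces are:

- all sets with at most 735 elements;
- the sets $A\sqcup\mathcal S$, where $\mathcal S\subset Z$ has 730 elements and the six-element set $A\subset[13]$ is a member of $\mathcal S$.

The sphere $\operatorname{Bier}(L)$ has dimension 1471 and 2946 vertices.

*Proof of Theorem 0.3.* The first statement follows from Proposition 5.2. For the second, let $\mathcal S$ be as in that proposition, and put

$$G=\{x_z:z\in\mathcal S\}\cup\{y_z:z\in Z\setminus\mathcal S\}.$$

For $A\subset[13]$ we have $A\sqcup\mathcal S\in L$ if and only if $A\in K_{\mathcal S}$. So the facets of $\operatorname{Bier}(L)$ containing $G$ are the sets $F(A\sqcup\mathcal S,j)$ with $j\in[13]$, $A\in K_{\mathcal S}$ and $A\cup j\notin K_{\mathcal S}$. Thus the link of $G$ is $\operatorname{Bier}(K_{\mathcal S})$. Every link in a polytopal sphere is polytopal, so $\operatorname{Bier}(L)$ is not polytopal. ∎

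Together with the result of Holleben and Yang, this shows that the smallest nonpolytopal Bier sphere has between 13 and 26 vertices. We do not know the exact number.
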